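\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Hecke Groups and the Fricke Orbit\\ of the One-Holed Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
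We study the modular group action on the real cubic surfaces
$-x^2-y^2+z^2+xyz-2=k$ with $k>2$. Their points are characters of the free
group of rank two acting on the hyperbolic plane with orientation-reversing
generators. We prove that, on each of the two sheets of such a surface, the
action is topologically conjugate to the linear action on $\RR^2$ of the
extended Hecke group with parameter $\sqrt{k+2}$. The complement of the orbit
of the generalized Fricke space of the one-holed Klein bottle is locally
bi-Lipschitz equivalent to the cone over the limit set of this group. It
therefore has measure zero, as conjectured by Goldman, McShane, Stantchev and
Tan, and its Hausdorff dimension is exactly one plus that of the limit set.
We also find all orbit closures in this complement and all nonatomic ergodic
invariant Radon measures.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} 57M50; 37C45; 37D40

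\section{Introduction}

Automorphisms of the free group of rank two act on its $SL(2,\mathbb C)$
characters by polynomial maps that preserve the trace $k$ of the commutator.
For real characters, Goldman~\cite{Gold} decomposed every level set of $k$
into a part where the action is proper and a part where it is ergodic. Actions
on the hyperbolic plane that do not preserve orientation give another real
form of the character variety, the {\em imaginary} characters. Goldman,
McShane, Stantchev and Tan~\cite{GMST} obtained the corresponding decomposition
for $k\le2$. For $k>2$ they found a different picture, with fractal features.
The action is proper on the orbit of the generalized Fricke space of the
one-holed Klein bottle, and this orbit is open and dense in the level set.
They conjectured that its complement $E_k$ has measure zero. As far as we
know, the emptiness of the interior has remained the only general result on
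the size of $E_k$.

In this paper we prove the conjecture and determine both the size of $E_k$ and
the dynamics on it. In particular, we show that for every $k>2$
\begin{equation}\label{main}
\dim_H E_k=1+\delta\bigl(\sqrt{k+2}\,\bigr)<2,
\end{equation}
where $\delta(w)$ is the Hausdorff dimension of the limit set of the Hecke
group generated by $\zeta\mapsto\zeta+w$ and $\zeta\mapsto-1/\zeta$.

In Section~\ref{s:setup}, we reduce the action to that of a group of
diffeomorphisms of the plane, generated by eight linear symmetries and one
nonlinear twist. This group fixes the origin, which is a dihedral character,
and its derivative there is an extended Hecke group.

In Section~\ref{s:lin}, we prove that the action is conjugate to this
derivative by a homeomorphism of the whole plane (Theorem~\ref{th-lin}). We
use a descent that decreases traces of primitive elements. Such descents go
back to Bowditch~\cite{Bow} and were developed in \cite{NT,TWZ,GMST}. The
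linear counterpart of our descent is the continued fraction algorithm of
Rosen~\cite{Rosen}, whose branches also define the transfer operator
in~\cite{Soares}. The new point is that the two algorithms, each having
infinitely many branches, differ by a {\em single} locally bi-Lipschitz map
tangent to the identity. The conjugacy is then obtained by successive
approximations, as in the Hartman--Grobman theorem.

Section~\ref{s:compl} deals with the set $E_k$. We show that the angular part
of the conjugacy is Lipschitz and nondegenerate near $E_k$, which gives the
conjecture and formula~\eqref{main} (Theorem~\ref{th-dim}). We then transfer to
$E_k$ the known description of orbit closures and invariant measures for linear
actions of Fuchsian groups.

The concluding section lists some remaining questions.

\section{Imaginary characters and Hecke groups}\label{s:setup}

\subsection{The cubic surface and its symmetries}

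We recall the setting of~\cite{GMST}. Let $A,B\in SL(2,\mathbb C)$ have
$\tr A=ix$, $\tr B=iy$, and $\tr AB=z$ with real $x$, $y$, $z$. The trace of
their commutator is $k=-x^2-y^2+z^2+xyz-2$. Throughout the paper we fix $k>2$
and set $w=\sqrt{k+2}>2$, so the level set is
\begin{equation}\label{cubic}
M_k=\{(x,y,z)\in\RR^3:\ z^2+xyz-x^2-y^2=w^2\}.
\end{equation}
All constants below may depend on $w$. The group $\Gamma$ acting on $M_k$ is
generated by the involutions
\begin{gather*}
I_1(x,y,z)=(yz-x,y,z),\quad I_2(x,y,z)=(x,xz-y,z),\quad
I_3(x,y,z)=(x,y,-xy-z),
\end{gather*}
by the permutation $P(x,y,z)=(y,x,z)$, and by the sign changes $\sigma_1$,
$\sigma_2$, $\sigma_3$, where $\sigma_j$ reverses the two coordinates other
than the $j$th one. It preserves the area $|dx\wedge dy|/|2z+xy|$.

Up to sign changes, the {\em generalized Fricke space} of the one-holed Klein
bottle is the set
\[
\mathfrak F=\{|z|>2,\ xyz>x^2+y^2\}.
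\]
Its points describe hyperbolic Klein bottles with one funnel, one cusp, or one
cone point~\cite{GMST}. Our main object is the closed set
\[
E_k=M_k\setminus\Gamma\cdot\mathfrak F .
\]
If $|z|\le2$, then $x^2+y^2-xyz\ge0$, and \eqref{cubic} would give
$z^2\ge w^2>4$. Hence $|z|>2$ everywhere on $M_k$, and
$\mathfrak F\cap M_k$ is defined by the single inequality $|z|<w$.

For given $x$ and $y$, equation \eqref{cubic} has one positive root $z(x,y)$
and one negative root. The surface thus consists of two sheets, and we
identify the upper one with the $(x,y)$-plane. Let $\Gamma^+$ be the subgroup
of index two preserving this sheet. The sheets are interchanged by $\sigma_1$,
which commutes with all $I_j$ and satisfies $\sigma_1P\sigma_1=\sigma_3P$.
Therefore $\Gamma^+$ is generated by $I_1$, $I_2=PI_1P$, $P$, $\sigma_3$, and
$\sigma_1I_3$. The last element acts on the plane as $(x,y)\mapsto(x,-y)$. So
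$\Gamma^+$ acts as the group generated by the group $\Delta$ of the eight
signed permutations of $(x,y)$ and by the {\em twist}
\begin{equation}\label{T}
T(x,y)=I_1(-x,y)=\bigl(x+y\,z(-x,y),\ y\bigr).
\end{equation}

Substituting $z=w$ in \eqref{cubic}, we see that the Fricke space meets the
upper sheet in the double wedge
\[
W=\{z(x,y)<w\}=\{x^2+y^2<wxy\}.
\]
Because $\mathfrak F$ is $\sigma_1$-invariant, we have
\[
E_k=E\cup\sigma_1E,\qquad E=\RR^2\setminus\Gamma^+W,
\]
and it suffices to study $\Gamma^+$ and $E$.

\subsection{The twist coordinate}

The conics $y=\mathrm{const}$ admit the standard parameterization by
hyperbolic functions. We introduce the coordinates $(t,\beta)$ on the plane by
\begin{equation}\label{tb}
y=2\sinh\beta,\qquad x=2m\sinh t,\qquad
m=m(\beta)=\sqrt{\frac{w^2+y^2}{4+y^2}} .
\end{equation}
The function $m$ is even, decreases in $|\beta|$, and satisfies
$1<m\le m(0)=w/2$. Equation \eqref{cubic} reads
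$(z+x\sinh\beta)^2=(4m^2+x^2)\cosh^2\beta$, whence
\[
z=2m\cosh(t-\beta),\qquad yz-x=2m\sinh(2\beta-t).
\]
We therefore have
\begin{equation}\label{shift}
I_1:\ t\mapsto2\beta-t,\qquad T:\ t\mapsto t+2\beta .
\end{equation}

\begin{lemma}\label{lem-D}
Let $D=\{0<y\le x\le m(\beta)\,y\}$. Then $\Gamma^+W=\Gamma^+D$.
\end{lemma}

\begin{proof}
On $D$ we have $1\le x/y\le w/2$, so $x/y+y/x\le w/2+2/w<w$ and $D\subset W$.

Conversely, take a point of $W$, and let $z_0\in(2,w)$ be its third
coordinate. After a sign change it lies on the branch $x,y>0$ of the hyperbola
$z_0xy-x^2-y^2=w^2-z_0^2$. The maps $P$ and $I_1$ preserve this branch and act
on it by linear reflections. In terms of the hyperbolic angle they are two
reflections of a line, with the distinct fixed points $x=y$ and $2x=z_0y$.
Every orbit on the branch hence meets the arc $y\le x\le z_0y/2$. On this arc
$x\le yz-x$, which by \eqref{shift} means $t\le\beta$, that is, $x\le my$.
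\end{proof}

\subsection{The linear model}\label{ss:model}

\subsubsection{The Hecke group and its limit set}

The origin is fixed by $\Gamma^+$, and $z(0,0)=w$. The derivative of \eqref{T}
at the origin is
\[
T_0(x,y)=(x+wy,y).
\]
We let $\Gamma_w\subset GL(2,\RR)$ denote the group generated by $\Delta$ and
$T_0$. On the projective line with coordinate $\zeta=x/y$, it acts as the group
generated by $\zeta\mapsto-\zeta$, $\zeta\mapsto1/\zeta$, and
$\zeta\mapsto w-\zeta$. These are the reflections in the sides of the
hyperbolic polygon $\{0\le\mathrm{Re}\,\zeta\le w/2,\ |\zeta|\ge1\}$, and the
orientation-preserving subgroup is the Hecke group with parameter $w$.

Let $\Lambda$ be the limit set, and let $\cC\subset\RR^2$ be the union of the
lines through the origin whose directions lie in $\Lambda$. The polygon has one
cusp, $\zeta=\infty$, and one free side, $[1,w/2]$. By the standard theory of
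finite-sided fundamental polygons \cite[Chapter~10]{BeardonBook}, every
parabolic fixed point is equivalent to $\infty$, and the union of the images
of the free side is the complement of $\Lambda$. That is,
\begin{equation}\label{D0}
\RR^2\setminus\cC=\Gamma_wD_0,\qquad D_0=\{0<y\le x\le wy/2\}.
\end{equation}

We set $\delta(w)=\dim_H\Lambda$. This function is continuous and strictly
decreasing on $[2,\infty)$, with $\delta(2)=1$ and $\delta(w)\to1/2$ as
$w\to\infty$ (see \cite{Beardon,Pat,PS} and the summary in
\cite[Section~1]{Soares}). Since the action on $\Lambda$ is minimal, every
nonempty relatively open subset of $\Lambda$ has dimension $\delta(w)$.

\subsubsection{Continued fraction branches}

We mostly work in the sector
\[
Q=\{x>0,\ |y|\le x\}
\]
with the coordinates $s=y/x\in[-1,1]$ and $\ell=\log x\in\RR$. We set
$Q(L)=Q\cap\{\ell<L\}$. Differences and derivatives of maps of $Q$ are always
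taken in the coordinates $(s,\ell)$.

Let $R(x,y)=(-y,x)$. For a nonzero integer $a$, the linear map
$F_a=\sgn(a)\,T_0^aR$ sends $Q$ into itself:
\begin{equation}\label{Fa}
F_a(s,\ell)=\Bigl(\frac1{aw-s},\ \ell+\log|aw-s|\Bigr),\qquad
F_a^{-1}(s,\ell)=\Bigl(aw-\frac1s,\ \ell+\log|s|\Bigr).
\end{equation}
The sectors $Q_a=F_a(Q)=Q\cap\{|x/y-aw|\le1\}$ are pairwise disjoint and
accumulate only on the ray $s=0$. On all of them,
\[
|s|\le\nu,\qquad \nu=\frac1{w-1}<\frac2w<1 .
\]
We measure increments of $(s,\ell)$ by the norm
\[
\|(u,v)\|=|u|+(1-\nu^2)|v| .
\]
The $s$-derivatives of the two components of $F_a$ are bounded by $\nu^2$ and
$\nu$, and $\nu^2+(1-\nu^2)\nu\le1$. Hence {\em every $F_a$ is $1$-Lipschitz on
$Q$} in this norm.

\section{Linearization of the group action}\label{s:lin}

\subsection{Straightening a single twist}

By \eqref{shift}, the twist alone is easily made linear. We need to do this by
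a map that does not move the double sector
\[
V=\{|x|\le|y|\}.
\]

For $y\ne0$, formulas \eqref{tb} give $x/y=f_\beta(t/\beta)$, where
\[
f_\beta(u)=m(\beta)\,\frac{\sinh\beta u}{\sinh\beta},\qquad f_0(u)=\frac{wu}2 .
\]
This function is analytic in $(\beta,u)$, even in $\beta$, and odd in $u$. It
has positive $u$-derivative, and $f_\beta(1)=m>1$. For $|u|\le1$, we set
\[
\varphi_\beta(u)=f_\beta(u)+c(\beta)\sgn(u)\max\bigl(|f_\beta(u)|-1,\,0\bigr),
\qquad c(\beta)=\frac{w/2-m}{m-1}\ge0 .
\]
Then $\varphi_\beta(\pm1)=\pm w/2$, so the rule
$\varphi_\beta(u+2)=\varphi_\beta(u)+w$ extends $\varphi_\beta$ to an odd
increasing homeomorphism of $\RR$. The function
$\omega(\beta,u)=\varphi_\beta(u)-wu/2$ is continuous, piecewise smooth, and
periodic in $u$. Both $f_\beta-f_0$ and $c(\beta)$ are even in $\beta$ and
vanish at $\beta=0$. For bounded $\beta$ we therefore have, uniformly in
$u\in\RR$,
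\begin{equation}\label{omega}
\omega=O(\beta^2),\qquad \partial_u\omega=O(\beta^2),\qquad
\partial_\beta\omega=O(|\beta|).
\end{equation}
We now define $h(x,y)=(\xi,y)$ by
\begin{equation}\label{h}
\xi=y\,\varphi_\beta(t/\beta)
=w\,t\,\frac{\sinh\beta}{\beta}+y\,\omega(\beta,t/\beta),
\end{equation}
with $\xi=wt$ for $y=0$.

\begin{lemma}\label{lem-h}
The map $h$ is a locally bi-Lipschitz homeomorphism of the plane with the
following properties.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] It commutes with the changes of sign of $x$ and of $y$, is the
identity on $V$, and maps $Q$ onto $Q$ and $D$ onto $D_0$.
\item[\rm(b)] $hT=T_0h$.
\item[\rm(c)] There are constants $C_0$ and $L_*$ such that on $Q(L_*)$ we have
$\|h^{\pm1}-\id\|\le C_0e^{2\ell}$, and all entries of the matrices
$dh^{\pm1}-\mathbf 1$ are bounded by $C_0e^{2\ell}$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
The first summand on the right of \eqref{h} is analytic in $(x,y)$, odd in
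$x$, even in $y$, and has linear part $x$. We estimate the second summand on a
bounded part of the plane using \eqref{omega}. It is $O(|y|^3)$, so $\xi$ is
continuous. For $y\ne0$, its partial derivatives are
\begin{gather*}
\frac y\beta\,\partial_u\omega\;\partial_xt=O(y^2),\\
\omega+y\,\partial_\beta\omega\;\beta'(y)
+y\,\partial_u\omega\,\Bigl(\frac{\partial_yt}{\beta}
-\frac{t\,\beta'(y)}{\beta^2}\Bigr)=O\bigl(y^2+|xy|\bigr).
\end{gather*}
Thus $\xi$ is locally Lipschitz. Moreover,
$\partial_x\xi=(y/\beta)\,\varphi_\beta'\,\partial_xt$ is bounded below by a
positive constant on bounded sets, and $h$ maps every horizontal line onto
itself. So $h$ is a locally bi-Lipschitz homeomorphism.

The symmetries in (a) follow from the parities of $\varphi_\beta(u)$. At a
nonzero point of $V$ we have $|f_\beta(t/\beta)|\le1$, hence $|t/\beta|<1$ and
$\xi=yf_\beta(t/\beta)=x$. The curve $x=my$ is $t=\beta$, and it is sent to
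$\xi=wy/2$. Since $h$ is increasing on horizontal lines, this proves (a).
Property (b) follows from \eqref{shift}.

In $Q$, as $x\to0$, the above estimates give
\[
\xi=x+O(x^3),\qquad\partial_x\xi=1+O(x^2),\qquad\partial_y\xi=O(x^2).
\]
We have $h(s,\ell)=(se^{-b},\ell+b)$ with $b=\log(\xi/x)$. Because
$\partial_s=x\partial_y$ and $\partial_\ell=x\partial_x+y\partial_y$, the
functions $b$, $\partial_sb$, and $\partial_\ell b$ are $O(e^{2\ell})$. This
proves (c) for $h$. The statement for $h^{-1}$ follows, since $h$ is a
homeomorphism fixing the origin.
\end{proof}

\subsection{The descent}

We define a partial map $\Phi$ of $Q$ to itself by
\[
\Phi=F_a^{-1}h\quad\hbox{on}\quad h^{-1}(Q_a),\qquad a\in\ZZ\setminus\{0\}.
\]

\begin{lemma}\label{lem-descent}
The point $\Phi(p)$ lies in the $\Gamma^+$-orbit of $p$. For any $L$ and $L'$,
there exists $j$ such that $\Phi^j(p)\in Q(L')$ for every $p\in Q(L)$ at which
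$\Phi^j$ is defined.
\end{lemma}

\begin{proof}
If $h(p)\in Q_a$, then $hT^{-a}(p)=T_0^{-a}h(p)$ lies in $V$, where $h$ is the
identity. So $T_0^{-a}h(p)=T^{-a}(p)$ and $\Phi(p)=\pm R^{-1}T^{-a}(p)$.

Let $p=(x,y)$. By \eqref{Fa}, the first Cartesian coordinate of $\Phi(p)$ is
$|y|$. We have $|\xi/y|\ge w-1>w/2$, hence $|t/\beta|>1$ and
$x>m(\beta)|y|$. On $Q(L)$ the function $m$ is bounded below by a constant
$m_L>1$. Every application of $\Phi$ therefore decreases $\ell$ by at least
$\log m_L$.
\end{proof}

\subsection{The global conjugacy}

\subsubsection{Successive approximations}

\begin{definition}
Let $\cG$ be the group of homeomorphisms $H$ of $Q$ that fix the rays $s=\pm1$
pointwise, commute with $s\mapsto-s$, and satisfy $H^{\pm1}-\id\to0$ uniformly
in $s$ as $\ell\to-\infty$. For $H\in\cG$, we set
\[
\cL H=F_aHF_a^{-1}\quad\hbox{on each }Q_a,\qquad
\cL H=\id\quad\hbox{on the rest of }Q .
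\]
\end{definition}

Let $H,H'\in\cG$, let $p=(s,\ell)\in Q_a$, and let $q=F_a^{-1}(p)$. Because
$F_a$ is $1$-Lipschitz,
\begin{equation}\label{contr}
\|\cL H(p)-\cL H'(p)\|\le\|H(q)-H'(q)\|,\qquad
\ell(q)=\ell+\log|s|\le\ell+\log\nu .
\end{equation}
Taking $H'=\id$, we see that $\cL H$ is continuous on the ray $s=0$ and that
$\cL H-\id\to0$ as $\ell\to-\infty$. It is continuous on the boundaries of the
$Q_a$ because $H$ fixes the boundary of $Q$. The reflection $s\mapsto-s$
conjugates $F_a$ to $F_{-a}$, and $\cL$ respects compositions. Thus $\cL$ is a
homomorphism from $\cG$ to $\cG$.

By Lemma~\ref{lem-h}, $h\in\cG$. We consider the sequence
\begin{equation}\label{Hn}
H_0=\id,\qquad H_{n+1}=(\cL H_n)\circ h .
\end{equation}
In other words, $H_{n+1}=F_aH_n\Phi$ on $h^{-1}(Q_a)$, and $H_{n+1}=h$ where
$\Phi$ is undefined.

We set $C_1=C_0/(1-\nu)$. Using Lemma~\ref{lem-h}(c), we fix $L_0\le L_*-1$ such
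that
\begin{itemize}\itemsep=0pt
\item[(i)] $\ell(h(p))\le\ell(p)-\frac12\log\nu$ for $p\in Q(L_0)$;
\item[(ii)] $h^{-1}$ is $\nu^{-1}$-Lipschitz on the half-strip $Q(L_0+1)$;
\item[(iii)] $C_1e^{2L_0}\le1-\nu^2$.
\end{itemize}
From (i) and \eqref{contr}, we obtain
\begin{equation}\label{decay}
y^2=e^{2\ell(\Phi(p))}\le\nu\,e^{2\ell(p)}
\end{equation}
for every $p=(x,y)\in Q(L_0)$ at which $\Phi$ is defined.

\begin{proposition}\label{prop-conv}
We have $\|H_n-\id\|\le C_1e^{2\ell}$ on $Q(L_0)$ for all $n$. The maps $H_n$
converge locally uniformly on $Q$ to an element $H\in\cG$ satisfying
$H=(\cL H)\circ h$.
\end{proposition}

\begin{proof}
Let $N(f)=\sup_{Q(L_0)}e^{-2\ell}\|f\|$. We have $N(H_1-H_0)\le C_0$. For
$n\ge1$, the difference $H_{n+1}-H_n$ vanishes where $\Phi$ is undefined, and
elsewhere its norm is at most that of $(H_n-H_{n-1})\circ\Phi$. By
\eqref{decay},
\[
N(H_{n+1}-H_n)\le C_0\nu^n ,
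\]
which gives the first assertion.

The inverse maps $K_n=H_n^{-1}$ satisfy $K_{n+1}=h^{-1}\circ\cL K_n$. We claim
that also
\[
N(K_{n+1}-K_n)\le C_0\nu^n .
\]
This holds for $n=0$. If it holds for all indices less than $n$, then
$N(K_j-\id)\le C_1$ for $j\le n$. By \eqref{contr} and (iii), the maps
$\cL K_n$ and $\cL K_{n-1}$ then send $Q(L_0)$ into $Q(L_0+1)$. Now (ii) and
\eqref{contr} give
$N(K_{n+1}-K_n)\le\nu^{-1}\cdot\nu^2N(K_n-K_{n-1})$, which proves the claim.
Both sequences therefore converge uniformly on $Q(L_0)$.

We next take an arbitrary $L$ and choose $j$ by Lemma~\ref{lem-descent} with
$L'=L_0$. Let $p\in Q(L)$. If $\Phi^j(p)$ is undefined, then
$H_{n+j}(p)=H_j(p)$ for all $n\ge0$. Otherwise,
\[
H_{n+j}(p)=F_{a_1}\cdots F_{a_j}H_n\bigl(\Phi^j(p)\bigr),\qquad
\Phi^j(p)\in Q(L_0),
\]
where the indices $a_i$ depend only on $p$. Since the $F_a$ are $1$-Lipschitz,
$H_n$ converges uniformly on $Q(L)$.

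For the inverses, \eqref{Hn} gives $K_{n+j}=K_j\circ\cL^jK_n$ for every $j$. By
\eqref{contr}, the maps $\cL^jK_n$ converge uniformly on $Q(L_0-j\log\nu)$ as
$n\to\infty$. These sets exhaust $Q$ and $K_j$ is continuous, so $K_n$
converges locally uniformly on $Q$.

The limits $H$ and $K$ are continuous and mutually inverse, and
$N(H-\id)$ and $N(K-\id)$ are at most $C_1$. Hence $H\in\cG$. The functional
equation follows by passing to the limit in \eqref{Hn}.
\end{proof}

\subsubsection{Equivariance}

We extend $H$ to the plane by setting $H(0)=0$ and requiring that it commute
with the rotation $R$. This is consistent because $H$ fixes the boundary rays
of $Q$. The result is a homeomorphism that commutes with the whole group
$\Delta$.

\begin{theorem}\label{th-lin}
For every $k>2$, the homeomorphism $H$ of $\RR^2$ conjugates each element of
$\Gamma^+$ to its derivative at the origin. In particular,
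$H\Gamma^+H^{-1}=\Gamma_w$. Moreover, $H(E)=\cC$.
\end{theorem}

\begin{proof}
For the first assertion, it remains to prove that $HT=T_0H$. Consider the map
$\widetilde H=Hh^{-1}$ of the plane, which commutes with $-\id$. It equals $H$
on $V$ and equals $\cL H$ on $Q$. For $a\ne0$ we have
$T_0^aV=Q_a\cup(-Q_a)\cup\{0\}$, and $F_aHF_a^{-1}=T_0^aHT_0^{-a}$ because $H$
commutes with $\pm R$. Therefore
\[
\widetilde H=T_0^aHT_0^{-a}\quad\hbox{on }T_0^aV\hbox{ for every }a\in\ZZ,
\qquad \widetilde H=\id\quad\hbox{outside these sets}.
\]
This description shows that $\widetilde H$ commutes with $T_0$. By
Lemma~\ref{lem-h}(b),
\[
HT=\widetilde HhT=\widetilde HT_0h=T_0H .
\]

The sector $D_0=Q\cap\{s\ge2/w\}$ meets no $Q_a$, so
$H(D)=\widetilde H(D_0)=D_0$. Lemma~\ref{lem-D} and \eqref{D0} now give
$H(\Gamma^+W)=\Gamma_wD_0=\RR^2\setminus\cC$.
\end{proof}

\begin{example}\label{ex-axis}
On the line $y=0$, the generator $B$ has trace zero and acts as a reflection of
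the hyperbolic plane. This line lies in $E$, and the conjugacy is explicit
on it:
\[
H(x,0)=h(x,0)=\bigl(w\arsinh(x/w),\,0\bigr).
\]
\end{example}

\section{The complement of the Fricke orbit}\label{s:compl}

\subsection{Lipschitz estimates for the slope}

A homeomorphism need not preserve null sets, so Theorem~\ref{th-lin} alone says
nothing about the size of $E$. But $\cC$ is a cone, and we only need to control
the direction of $H(p)$.

Let $\theta_n$, $\widetilde\theta_n$, $\theta$, and $\widetilde\theta$ denote
the $s$-components of $H_n$, $\cL H_n$, $H$, and $\cL H$ on $Q$. Then
$\theta_{n+1}=\widetilde\theta_n\circ h$ and $\theta=\widetilde\theta\circ h$.
Because $\Lambda$ is invariant under $\zeta\mapsto1/\zeta$, we have
\begin{equation}\label{Etheta}
E\cap Q=\{p\in Q:\ \theta(p)\in\Lambda\}.
\end{equation}
We set
\[
C_2=\frac{13C_1}{1-\nu},\qquad C_3=11C_1+C_2,
\]
choose $L_1\le L_0$ such that $C_3e^{2L_1}\le1/2$, and consider the region
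\[
U=Q\cap\{|y|<e^{L_1}\}.
\]
It contains $Q(L_1)$ and the whole ray $s=0$, and it is preserved by $h$.

\begin{lemma}\label{lem-Lip}
The function $\theta$ is Lipschitz on $Q(L_1)$, and $\widetilde\theta$ is
locally Lipschitz on $U$. On these respective sets, each of the two functions
has $s$-derivative in $[1/2,3/2]$ and $\ell$-derivative in $[-1/2,1/2]$ almost
everywhere.
\end{lemma}

\begin{proof}
We prove by induction that $\theta_n$ is Lipschitz on $Q(L_1)$ and that almost
everywhere on this set
\begin{equation}\label{ind}
|\partial_\ell\theta_n|\le2C_1e^{2\ell},\qquad
|\partial_s\theta_n-1|\le C_2e^{2\ell}.
\end{equation}
This is clear for $\theta_0=s$. Suppose that it holds for $n$.

Outside the sectors $Q_a$, we have $\widetilde\theta_n=s$. At a point
$(s,\ell)\in U\cap Q_a$, we have
\[
\widetilde\theta_n(s,\ell)=\frac1{aw-\theta_n(q)},\qquad
q=(s',\ell')=\Bigl(aw-\frac1s,\ \ell+\log|s|\Bigr).
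\]
Here $e^{\ell'}=|y|$, so $q\in Q(L_1)$. Differentiating, we obtain
\[
\partial_\ell\widetilde\theta_n=\widetilde\theta_n^{\,2}\,
(\partial_\ell\theta_n)(q),\qquad
\partial_s\widetilde\theta_n=\Bigl(\frac{\widetilde\theta_n}{s}\Bigr)^2
\Bigl[(\partial_s\theta_n)(q)+s\,(\partial_\ell\theta_n)(q)\Bigr].
\]
By \eqref{ind}, the expression in square brackets differs from $1$ by at most
$(2C_1+C_2)y^2\le1/2$. Further, $s/\widetilde\theta_n=1+\varepsilon$ with
$\varepsilon=s\,(s'-\theta_n(q))$, and Proposition~\ref{prop-conv} gives
$|\varepsilon|\le C_1y^2\le1/2$. In this range,
$|(1+\varepsilon)^{-2}-1|\le6|\varepsilon|$. Consequently,
\begin{equation}\label{tilde}
|\partial_\ell\widetilde\theta_n|\le2C_1y^2\le\frac12,\qquad
|\partial_s\widetilde\theta_n-1|\le(9C_1+2C_1+C_2)\,y^2=C_3y^2\le\frac12 .
\end{equation}
The function $\widetilde\theta_n$ is continuous, the sectors $Q_a$ accumulate
only on $s=0$, and the bounds \eqref{tilde} are independent of $a$. Hence
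$\widetilde\theta_n$ is locally Lipschitz on all of $U$, with
$|\partial_s\widetilde\theta_n|+|\partial_\ell\widetilde\theta_n|\le2$.

We now compose with $h$. The chain rule holds almost everywhere because $h$ is
locally bi-Lipschitz. Let $p=(s,\ell)\in Q(L_1)$, so that $h(p)\in U$. By
Lemma~\ref{lem-h}(c), each partial derivative of $\theta_{n+1}$ at $p$ differs
from the same derivative of $\widetilde\theta_n$ at $h(p)$ by at most
$2C_0e^{2\ell}$. If $h(p)$ lies in some $Q_a$, then $y^2\le\nu e^{2\ell}$ by
\eqref{decay}. If it lies in a gap between these sectors, then
$\widetilde\theta_n=s$ near $h(p)$. In both cases,
\begin{gather*}
|\partial_\ell\theta_{n+1}|\le(2\nu C_1+2C_0)e^{2\ell}=2C_1e^{2\ell},\\
|\partial_s\theta_{n+1}-1|\le(\nu C_3+2C_0)e^{2\ell}
\le(\nu C_2+13C_1)e^{2\ell}=C_2e^{2\ell}.
\end{gather*}
This completes the induction.

Inequalities \eqref{ind} and \eqref{tilde} bound the difference quotients of
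$\theta_n$ and $\widetilde\theta_n$ on coordinate rectangles, uniformly in $n$.
These bounds pass to the pointwise limits $\theta$ and $\widetilde\theta$.
\end{proof}

\subsection{Measure and dimension}

\begin{theorem}\label{th-dim}
Let $k>2$. Every point of $E_k$ has a neighborhood $O$ in $M_k$ and a
bi-Lipschitz homeomorphism of $O$ onto an open set $O'\subset\RR^2$ that takes
$E_k\cap O$ onto $\cC\cap O'$. Every nonempty relatively open subset of $E_k$
has Hausdorff dimension
\[
1+\delta\bigl(\sqrt{k+2}\,\bigr)<2 .
\]
In particular, $E_k$ has measure zero in $M_k$.
\end{theorem}

\begin{proof}
It suffices to consider a point $p\in E$.

We begin with $p=0$. By Lemma~\ref{lem-Lip}, the map
$(s,\ell)\mapsto(\theta(s,\ell),\ell)$ is a bi-Lipschitz homeomorphism of the
half-strip $Q(L_1)$ that fixes the rays $s=\pm1$. In Cartesian coordinates it
is $(x,y)\mapsto(x,x\theta)$. The second component has $y$-derivative
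$\partial_s\theta\in[1/2,3/2]$ and bounded $x$-derivative
$\theta-s\,\partial_s\theta+\partial_\ell\theta$. Extending this map by the
rotation $R$, we obtain a bi-Lipschitz homeomorphism of the square
$\max(|x|,|y|)<e^{L_1}$. By \eqref{Etheta}, it takes $E$ to $\cC$.

Next, let $p$ be an interior point of $U$. By Lemma~\ref{lem-Lip}, the map
$(s,\ell)\mapsto(\widetilde\theta(s,\ell),\ell)$ is bi-Lipschitz on a rectangle
around $h(p)$. Its composition with $h$ is a bi-Lipschitz homeomorphism of a
neighborhood of $p$ onto an open subset of $Q$. The $s$-component of this
composition is $\theta$, so it takes $E$ to $\cC$ by \eqref{Etheta}.

Since $\Gamma^+$ acts by diffeomorphisms preserving $E$, it remains to show
that the orbit of every nonzero $p\in E$ meets the interior of $U$. Applying an
element of $\Delta$, we may assume that $p\in Q$. The boundary rays of $Q$ lie
in $\Delta D$ and hence do not meet $E$. If $p$ is not on the ray $s=0$, then
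$\Phi(p)$ is defined. Indeed, otherwise $H(p)=h(p)$ would have a finite
direction $\zeta$ at distance more than $1$ from $w\ZZ$, and such a vector lies
in $\Gamma_wD_0$. We can therefore apply $\Phi$, remaining in $E$ and in the
orbit of $p$, for as long as the point is off the ray $s=0$. By
Lemma~\ref{lem-descent}, we eventually reach either this ray or $Q(L_1)$. Both
lie in $U$, which proves the first assertion.

Away from the origin, $\cC$ is locally diffeomorphic to the product of an
interval and a relatively open subset of $\Lambda$. Taking the product with an
interval increases the Hausdorff dimension by exactly one
\cite[Chapter~7]{Falconer}, and bi-Lipschitz maps preserve it. This gives the
formula for the dimension. Finally, $\delta(w)<1$ for $w>2$, and a set of
dimension less than two has zero area.
\end{proof}

The action of $\Gamma$ on $\Gamma\cdot\mathfrak F$ is proper~\cite{GMST}. We
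thus obtain the following statement.

\begin{corollary}
For every $k>2$, the group $\Gamma$ acts properly on an open subset of full
measure in $M_k$. Almost every character in $M_k$ is $\Gamma$-equivalent to the
character of a hyperbolic Klein bottle with one funnel, cusp, or cone point.
\end{corollary}

\begin{example}
The dimension of $E_k$ decreases strictly from $2$ to $3/2$ as $k$ goes from
$2$ to $\infty$. Soares~\cite{Soares} proved that
$0.75065<\delta(3)<0.75322$ and that
$\delta(w)=1/2+1/w+O(w^{-2}\log w)$ as $w\to\infty$. Hence
\[
1.75065<\dim_HE_7<1.75322,\qquad
\dim_HE_k=\frac32+\frac1{\sqrt k}+O\Bigl(\frac{\log k}{k}\Bigr).
\]
\end{example}

\subsection{Orbit closures and invariant measures}

The linear action of a Fuchsian group on the plane is dual to the horocycle
flow. We recall two facts about it (see~\cite{MS} for the linear point of
view). Let $G\subset SL(2,\RR)$ be a nonelementary, finitely generated discrete
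group containing $-\id$, and let $\cC$ be the cone over its limit set.
\begin{itemize}\itemsep=0pt
\item The orbit of a nonzero vector in $\cC$ is closed and discrete if its
direction is a parabolic fixed point, and is dense in $\cC$
otherwise~\cite{DalBo}.
\item Up to a factor, there is exactly one nonatomic ergodic $G$-invariant
Radon measure on $\RR^2\setminus\{0\}$. Its support is $\cC\setminus\{0\}$.
This is due to Roblin~\cite[Chapter~6]{Roblin}, who extended a theorem of
Burger~\cite{Burger}.
\end{itemize}
Let $M_k^*$ be the surface $M_k$ with the two dihedral characters
$(0,0,\pm w)$ removed. These two points form one $\Gamma$-orbit.

\begin{theorem}\label{th-dyn}
Let $k>2$. The $\Gamma$-orbit of a point of $E_k\cap M_k^*$ is closed and
discrete if it meets the curve $y=0$, and is dense in $E_k$ otherwise. Up to a
factor, there is exactly one nonatomic ergodic $\Gamma$-invariant Radon measure
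on $M_k^*$. Its support is $E_k\cap M_k^*$, so it is singular with respect to
the area.
\end{theorem}

\begin{proof}
Restriction to the upper sheet identifies the orbits and the ergodic invariant
measures of $\Gamma$ with those of $\Gamma^+$. The homeomorphism $H$ identifies
the latter with those of $\Gamma_w$. We apply the two facts to the subgroup
$G=\Gamma_w\cap SL(2,\RR)$, which has index two. The vectors with parabolic
directions form the orbit of the line $y=0$, and $H$ preserves this line by
Example~\ref{ex-axis}. This gives the statement about orbits.

A reflection in $\Delta$ normalizes $G$, so it multiplies the distinguished
measure of $G$ by a positive constant. Being an involution, it preserves this
measure, which is therefore invariant and ergodic for $\Gamma_w$. Conversely, a
nonatomic ergodic invariant measure for $\Gamma_w$ is a sum of at most two such
measures for $G$, and is hence proportional to the distinguished one.
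Singularity follows from Theorem~\ref{th-dim}.
\end{proof}

\section{Conclusion}

Together with the results of \cite{GMST} for $k\le2$, Theorem~\ref{th-dim}
describes the action on imaginary characters up to sets of zero area for every
real $k$. For $k>2$, the action is proper almost everywhere, and on the
remaining set it is the linear action of a Hecke group on the cone over its
limit set.

We have proved Lipschitz bounds only for the angular part of $H$. The charts in
Theorem~\ref{th-dim} are not claimed to be equivariant, and we have not
determined the optimal modulus of continuity of $H$ itself. It would also be
interesting to know whether $H$ can be modified on the Fricke orbit so as to
take the invariant area to a multiple of the Lebesgue measure, and whether
character varieties of other nonorientable surfaces have similar linear models.

\begin{thebibliography}{99}\footnotesize\itemsep=0pt

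\bibitem{Beardon}
Beardon A.F., The exponent of convergence of Poincar\'e series,
{\it Proc. London Math. Soc.} {\bf 18} (1968), 461--483.

\bibitem{BeardonBook}
Beardon A.F., The geometry of discrete groups, Springer, New York, 1983.

\bibitem{Bow}
Bowditch B.H., Markoff triples and quasifuchsian groups,
{\it Proc. London Math. Soc.} {\bf 77} (1998), 697--736.

\bibitem{Burger}
Burger M., Horocycle flow on geometrically finite surfaces,
{\it Duke Math. J.} {\bf 61} (1990), 779--803.

\bibitem{DalBo}
Dal'Bo F., Geodesic and horocyclic trajectories, Springer, London, 2011.

\bibitem{Falconer}
Falconer K., Fractal geometry. Mathematical foundations and applications,
2nd ed., Wiley, Chichester, 2003.

\bibitem{Gold}
Goldman W.M., The modular group action on real $SL(2)$-characters of a
one-holed torus, {\it Geom. Topol.} {\bf 7} (2003), 443--486.

\bibitem{GMST}
Goldman W., McShane G., Stantchev G., Tan S.P., Automorphisms of two-generator
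free groups and spaces of isometric actions on the hyperbolic plane,
{\it Mem. Amer. Math. Soc.} {\bf 259} (2019), no.~1249, arXiv:1509.03790.

\bibitem{MS}
Maucourant F., Schapira B., Distribution of orbits in $\RR^2$ of a finitely
generated group of $SL(2,\RR)$, {\it Amer. J. Math.} {\bf 136} (2014),
1497--1542, arXiv:1204.5158.

\bibitem{NT}
Ng S.P.K., Tan S.P., The complement of the Bowditch space in the
$SL(2,\mathbb C)$ character variety, {\it Osaka J. Math.} {\bf 44} (2007),
247--254, math/0603418.

\bibitem{Pat}
Patterson S.J., The limit set of a Fuchsian group,
{\it Acta Math.} {\bf 136} (1976), 241--273.

\bibitem{PS}
Phillips R.S., Sarnak P., On the spectrum of the Hecke groups,
{\it Duke Math. J.} {\bf 52} (1985), 211--221.

\bibitem{Roblin}
Roblin T., Ergodicit\'e et \'equidistribution en courbure n\'egative,
{\it M\'em. Soc. Math. Fr.} {\bf 95} (2003).

\bibitem{Rosen}
Rosen D., A class of continued fractions associated with certain properly
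discontinuous groups, {\it Duke Math. J.} {\bf 21} (1954), 549--563.

\bibitem{Soares}
Soares L., Hecke triangle groups, transfer operators and Hausdorff dimension,
{\it Ann. Henri Poincar\'e} {\bf 23} (2022), 1239--1281, arXiv:2005.11808.

\bibitem{TWZ}
Tan S.P., Wong Y.L., Zhang Y., End invariants for $SL(2,\mathbb C)$ characters
of the one-holed torus, {\it Amer. J. Math.} {\bf 130} (2008), 385--412.

\end{thebibliography}

\end{document}
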